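\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Neural quantum states with a guaranteed performance\\ for the MaxCut problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a neural quantum state whose training by stochastic reconfiguration provably solves the MaxCut problem to any prescribed performance $1-\varepsilon$. Earlier solvers of this kind reached performances such as $0.99$ and $0.97$ on individual dense graphs, without a guarantee. Our network is trained once from a random initialization, and its width is given by an explicit formula. A width $2^{O(1/\varepsilon^2)}$, independent of the number of vertices, suffices for every dense graph. If the normalized adjacency matrix has $k$ eigenvalues above $\varepsilon^2$, then performance $1-O(\varepsilon)$ is reached in time $2^{O(k/\varepsilon^2)}\mathrm{poly}(n)$. The best previous bound for this parameter, for any algorithm, was $2^{O(k/\varepsilon^4)}\mathrm{poly}(n)$. The proof combines a description of the basin of attraction of near-optimal states with a new inequality for the eigenvalues of a graph.
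\end{abstract}

\section{Introduction}

\subsection{The MaxCut problem}

Let $G=(V,E)$ be a graph with $n$ vertices, none of them isolated. Let $A$ be its symmetric weight matrix, with zero diagonal. We allow weights of both signs and put
$$d_i=\sum_j|A_{ij}|,\qquad W=\frac12\sum_i d_i,\qquad d=\frac{2W}{n}.$$
The value of a configuration $s\in\{-1,1\}^n$ is
$$C(s)=\frac12\sum_{i<j}\bigl(|A_{ij}|-A_{ij}s_is_j\bigr).$$
For an ordinary graph this is the size of the cut defined by $s$, and $d$ is the average degree. As in \cite{SB}, we write $MCS=\max_sC(s)$ and call $p=C/MCS$ the \emph{performance}.

Put $D=\mathrm{diag}(d_i)$, and let $N=D^{-1/2}(|A_{ij}|)D^{-1/2}$ be the normalized adjacency matrix. Its operator norm is $\|N\|=1$. The number of its eigenvalues above a given level is called the \emph{threshold rank}.

\subsection{The known approaches}

Semidefinite programming gives $p\ge0.878$ on every graph \cite{GW}, and exceeding $16/17$ is NP-hard \cite{Has}. A guarantee such as $p\ge0.99$ must therefore have a cost that depends on the graph.

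Sinchenko and Bazhanov \cite{SB} treated MaxCut as a ground-state search with a Neural Quantum State (NQS) \cite{CT}, trained by stochastic reconfiguration (SR) \cite{Sor}. They reported $p\approx0.99$ and $p\approx0.97$ on two graphs of density $1/2$, with 60 and 100 vertices, and left a rigorous guarantee open. The related solvers \cite{Gomes,Zhao} were also assessed numerically. Caramanis et al.\ \cite{Car} constructed samplers with a benign training landscape, leaving the cost of sampling aside. For product distributions SR is the multiplicative weights method. This method is known to avoid saddle points \cite{PPW}, and its basins of attraction have been computed for particular games \cite{PP}. We know of no published guarantee that SR training approaches the global optimum of MaxCut.

Such guarantees are known for other algorithms. Dense graphs admit an approximation scheme \cite{AKK}, with running time $O(n^2)+2^{O(1/\varepsilon^2)}$ \cite{MS}. Sparser graphs were treated in \cite{FLP,JKR}. Recently Bender and Krauthgamer \cite{BK} showed that a sample of $O(n/(\varepsilon^2d))$ vertices determines $MCS$ to relative error $\varepsilon$.

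A larger class is formed by the graphs of low threshold rank. If $N$ has $k$ eigenvalues above $\varepsilon^2$, the algorithm of Barak, Raghavendra and Steurer \cite{BRS} gives $p\ge1-O(\varepsilon)$ in time $2^{O(k/\varepsilon^4)}\mathrm{poly}(n)$. Anderson, Hopkins, Rajaraman and Steurer \cite{AHRS} obtained time $(1/\varepsilon)^{O(r)}\widetilde O(n+|E|)$, where $r$ is the number of eigenvalues below $-\varepsilon$. This improved on the regularity approach of \cite{OGT}. The known comparison between the two ranks is of the form $r=O(k/\varepsilon^4)$, up to constant factors in the thresholds \cite{BRS,BHSV,AHRS}. The exponent $k/\varepsilon^4$ has therefore remained in place.

The goal of this work is to prove a guarantee for an NQS trained by SR, at a cost that goes below these bounds.

\section{Brief description of the ansatz}

\subsection{MaxCut as a ground-state problem}

The cost Hamiltonian is $\hat H=\sum_{i<j}A_{ij}\sigma_i^z\sigma_j^z$. Its eigenvalues are the values at $s\in\{-1,1\}^n$ of the function
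$$H(z)=\tfrac12z^TAz .$$
This function is affine in each coordinate. Hence $H(m)$ is the energy of a product state with magnetizations $m\in[-1,1]^n$, and $m$ can be rounded coordinate by coordinate without increasing $H$.

Fix a ground state $x\in\{-1,1\}^n$, with energy $E_0\le0$. Since $C=(W-H)/2$, we have
\begin{equation}\label{eq:perf}
1-p=\frac{H-E_0}{W-E_0}\le\frac{H-E_0}{W}.
\end{equation}
It is thus enough to reach the energy $E_0+\varepsilon W$.

\subsection{The Neural Quantum State}

The network has one hidden layer of $R$ units, which we call \emph{branches}. Branch $b$ has a bias $c_b\in\mathbb R$ and weights $\theta_b\in\mathbb R^n$. The label $b$ is kept in an auxiliary register on which $\hat H$ does not act:
\begin{equation}\label{eq:psi}
\Psi(b,s)=e^{c_b/2}\prod_{i=1}^n\left(\frac{e^{\theta_{bi}s_i}}{2\cosh\theta_{bi}}\right)^{1/2}.
\end{equation}
To sample from $|\Psi|^2$, one chooses $b$ with probability $\pi_b\propto e^{c_b}$. One then draws independent spins with means $m_b=\tanh\theta_b$, taken coordinatewise. The variational energy is $\langle\hat H\rangle=\sum_b\pi_bH(m_b)$.

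We use the same SR rule as \cite{SB}. For the state \eqref{eq:psi} it can be evaluated exactly (Appendix A), and one epoch with step $\eta$ reads
\begin{equation}\label{eq:sr}
\theta_b\leftarrow\theta_b-\eta Am_b,\qquad c_b\leftarrow c_b-\eta H(m_b).
\end{equation}

\subsection{In comparison with the earlier solver}

The solver of \cite{SB} estimates the SR step by a Metropolis--Hastings chain. Here no chain is needed, and an epoch costs $O(R|E|)$ operations.\footnote{We count operations on real numbers, including elementary functions and Gaussian random draws.} The other essential change is that the random initialization is adapted to the graph.

\section{Workflow details}

Fix an accuracy $0<\varepsilon<1$ and put
\begin{equation}\label{eq:hyper}
\tau=\frac{\varepsilon}{30},\qquad a=\frac{20n}{\varepsilon W},\qquad
\eta=\frac1{\max_id_i},\qquad T=\left\lceil\frac{20(n+\ln R)}{\eta\varepsilon W}\right\rceil .
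\end{equation}
Then $\eta\|A\|\le1$ and $\eta T\ge a$. We set all $c_b=0$, draw the $\theta_b$ independently, and run $T$ epochs of \eqref{eq:sr}.

The weights are drawn by one of three rules, each of which has an associated exponent $\Lambda$. Below, $g$ is a standard Gaussian vector. For the last two rules, choose a positive diagonal matrix $P$ with $\tr P=2W$, for example $P=D$ or $P=dI$. Let $\lambda_j$ and $u_j$ be the eigenvalues and orthonormal eigenvectors of
$$M=P^{-1/2}AP^{-1/2}.$$
Given a set $J$ of indices, put $\zeta_j=\sqrt{2W/|J|}\,g_j$ for $j\in J$.

\begin{itemize}
\item[I.] \emph{Filtered noise.} Put $S=\sum_i(\sum_jA_{ij}^2)^{1/2}$ and
$$\theta=-\frac nS\,Ag,\qquad \Lambda_{\rm I}=\ln2+\frac{200\,nS^2}{\varepsilon^2W^2}.$$

\item[II.] \emph{Spectral noise.} Put $J=\{j:|\lambda_j|>\tau\}$ and
$$\theta=-aP^{1/2}\sum_{j\in J}\lambda_j\zeta_ju_j,\qquad
\Lambda_{\rm II}=\sum_{|\lambda_j|>\tau}\ln\frac{4|\lambda_j|}{\tau}.$$

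\item[III.] \emph{Convex warm start.} Put $J=\{j:\lambda_j<-\tau\}$ and
$$F(z)=H(z)+\frac\tau2z^TPz+\frac12\sum_{j\in J}|\lambda_j|\bigl(u_j\cdot P^{1/2}z-\zeta_j\bigr)^2 .$$
This function is convex, because $M+\tau I+\sum_{j\in J}|\lambda_j|u_ju_j^T\succeq0$. Find $z\in[-1,1]^n$ minimizing it to within $\varepsilon W/10$, and put
$$\theta=\operatorname{artanh}\bigl((1-\varepsilon/4)z\bigr),\qquad
\Lambda_{\rm III}=\sum_{\lambda_j<-\tau}\ln\frac{4|\lambda_j|}{\tau}.$$
\end{itemize}

Under rules I and II all the optimization is done by SR. Rule III follows the idea of \cite{AHRS}: guess the negative eigenspace and solve a convex problem. We include it so that only the negative eigenvalues have to be paid for. Each rule takes polynomial time per branch.

\section{Results}

\begin{theorem}\label{th:main}
Take any graph, any $0<\delta<1$, and any of the three rules, with exponent $\Lambda$. If $R\ge e^{\Lambda}\ln(1/\delta)$, then with probability at least $1-\delta$ the trained state satisfies
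$$\langle\hat H\rangle\le E_0+\varepsilon W.$$
A sample from such a state has expected performance at least $1-\varepsilon$.
\end{theorem}

\begin{theorem}\label{th:width}
\emph{(a)} If $|A_{ij}|\le1$ and $P=dI$, all three exponents are $O(n/(\varepsilon^2d))$.

\emph{(b)} Let $P=D$, and let $K$ be the sum of the eigenvalues of $N$ that exceed $\tau^2/2$. Then
$$\Lambda_{\rm III}\le\Lambda_{\rm II}\le\frac{6K}{\tau^2}.$$
In particular, if there are $k$ such eigenvalues, both exponents are $O(k/\varepsilon^2)$.
\end{theorem}

Consider the graphs of density $1/2$, the class from which the benchmarks of \cite{SB} are taken. For fixed $\varepsilon$, rule I reaches performance $1-\varepsilon$ on every such graph, with a width and a number of epochs that stay bounded as $n\to\infty$. By part (b), rule II needs only width $2^{O(1/\varepsilon^2)}$ on all graphs whose second normalized eigenvalue is at most $\tau^2/2$, however sparse they are.

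The table compares the exponential factors in the running time for performance $1-O(\varepsilon)$. In its first three rows we take $P=D$ and rescale $\varepsilon$ by a constant. The second row follows from \eqref{eq:squares} below.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Parameter & Earlier work & This work\\ \hline
$k=\#\{\text{eigenvalues of $N$ above }\varepsilon^2\}$ & $2^{O(k/\varepsilon^4)}$ \cite{BRS} & $2^{O(k/\varepsilon^2)}$\\ \hline
$Q=\sum_{|\lambda_j|>\varepsilon}\lambda_j^2$ & $(1/\varepsilon)^{O(Q/\varepsilon^2)}$ \cite{AHRS} & $2^{O(Q/\varepsilon^2)}$\\ \hline
$r=\#\{j:\lambda_j<-\varepsilon\}$ & $(1/\varepsilon)^{O(r)}$ \cite{AHRS} & $\prod_{\lambda_j<-\varepsilon}4|\lambda_j|/\varepsilon$\\ \hline
average degree $d$ & $2^{O(n/(\varepsilon^2d))}$ \cite{BK} & $2^{O(n/(\varepsilon^2d))}$\\ \hline
\end{tabular}
\end{center}

The first row gains a factor $1/\varepsilon^2$ in the exponent. This gain comes from Lemma~\ref{lem:eig}, which also improves the analysis of \cite{AHRS} to $(1/\varepsilon)^{O(k/\varepsilon^2)}$. The next two rows gain up to a factor $\log(1/\varepsilon)$ in the exponent. In the last row the bound is unchanged, and the new point is that SR training attains it. Our polynomial factors under rules II and III are larger than the near-linear factor of \cite{AHRS}.

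\subsection{The basin of attraction of near-optimal states}

We first follow a single branch. The next lemma shows that SR finds a near-optimal state whenever the initial weights approximate the local fields $-Ax$ of the ground state. The ground state itself need not be approximated.

\begin{lemma}\label{lem:basin}
Let $\eta>0$ satisfy $\eta\|A\|\le1$, and let $\theta_{t+1}=\theta_t-\eta Am_t$ with $m_t=\tanh\theta_t$.

\emph{(i)} The energy $H(m_t)$ is nonincreasing.

\emph{(ii)} Let $a>0$, $\xi=\theta_0+aAx$ and $\eta T\ge a$. Then
$$\frac1T\sum_{t=0}^{T-1}H(m_t)\le E_0+\frac{5(\|\xi\|_1+n)}{a}.$$
\end{lemma}

The auxiliary point $z_t$ in the proof is a deterministic relative of the fictitious cut of Mathieu and Schudy \cite{MS}. Approximate local fields are decoded by linear or convex programming in \cite{AKK,GMM}. Here the training dynamics does the decoding.

\begin{proof}
(i) Put $\Delta=m_{t+1}-m_t$. Since $\tanh$ is increasing and $1$-Lipschitz,
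$$-\eta\,\Delta\cdot Am_t=\Delta\cdot(\theta_{t+1}-\theta_t)\ge\|\Delta\|_2^2\ge2\eta|H(\Delta)|.$$
Hence $H(m_{t+1})-H(m_t)=\Delta\cdot Am_t+H(\Delta)\le0$. The same estimate gives
\begin{equation}\label{eq:cross}
m_{t+1}\cdot Am_t-2H(m_{t+1})=-\Delta\cdot Am_t-2H(\Delta)\ge0 .
\end{equation}

(ii) Define
$$a_t=a+\eta t,\qquad v_t=ax+\eta\sum_{l<t}m_l,\qquad z_t=\frac{v_t}{a_t}\in[-1,1]^n .$$
Then $z_0=x$ and $\theta_t=\xi-Av_t$. Therefore
\begin{equation}\label{eq:l1}
\|\theta_t\|_1\ge z_t\cdot\theta_t\ge-2a_tH(z_t)-\|\xi\|_1 .
\end{equation}

We show that $H(z_t)$ stays close to $E_0$. For real $u$ we have $|u|-u\tanh u\le2|u|e^{-2|u|}\le1/e$. Together with \eqref{eq:l1} this gives
$$m_t\cdot Av_t=m_t\cdot(\xi-\theta_t)\le\|\xi\|_1-\|\theta_t\|_1+\frac ne
\le2a_tH(z_t)+2\|\xi\|_1+\frac ne .$$
Substitute this into $H(v_{t+1})=H(v_t)+\eta\,m_t\cdot Av_t+\eta^2H(m_t)$, and use $a_t^2+2\eta a_t=a_{t+1}^2-\eta^2$. The result is
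$$a_{t+1}^2H(z_{t+1})\le a_{t+1}^2H(z_t)+\eta\Bigl(2\|\xi\|_1+\frac ne\Bigr)+\eta^2\bigl(H(m_t)-H(z_t)\bigr).$$
On the cube $[-1,1]^n$ we have $\eta|H|\le n/2$. Consequently
$$H(z_{t+1})\le H(z_t)+\frac{\eta\rho}{a_{t+1}^2},\qquad\text{where }\rho=2\|\xi\|_1+1.4\,n .$$
Since $\eta/a_{t+1}^2\le1/a_t-1/a_{t+1}$, summation yields
\begin{equation}\label{eq:z}
H(z_T)\le E_0+\rho/a .
\end{equation}

It remains to pass from $z_T$ to the actual states $m_t$. The function $L(\theta)=\sum_i\ln\cosh\theta_i$ is convex, has gradient $\tanh\theta$, and satisfies $\|\theta\|_1-n\ln2\le L(\theta)\le\|\theta\|_1$. By convexity and \eqref{eq:cross},
$$L(\theta_{t+1})-L(\theta_t)\le-\eta\,m_{t+1}\cdot Am_t\le-2\eta H(m_{t+1}).$$
No spin flip lowers the energy of $x$, so $x_i(Ax)_i\le0$ for all $i$, and $\|Ax\|_1=-2E_0$. Thus
$$L(\theta_0)\le-2aE_0+\|\xi\|_1 .$$
By \eqref{eq:l1} and \eqref{eq:z},
$$L(\theta_T)\ge-2(a+\eta T)(E_0+\rho/a)-\|\xi\|_1-n\ln2 .$$
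Summing over the epochs, we obtain
$$\eta\sum_{t=1}^{T}\bigl(H(m_t)-E_0\bigr)\le\|\xi\|_1+0.35\,n+\rho\Bigl(1+\frac{\eta T}{a}\Bigr).$$
Changing the range of summation to $0\le t<T$ adds $\eta(H(m_0)-H(m_T))\le n$. After division by $\eta T\ge a$, the right side is at most
$$\frac{\|\xi\|_1+1.35\,n+2\rho}{a}=\frac{5\|\xi\|_1+4.15\,n}{a}.\qedhere$$
\end{proof}

\subsection{The probability of a good initialization}

Write $h_b=\frac1T\sum_{t<T}H(m_b(t))$ for the time-averaged energy of branch $b$. Call the branch \emph{good} if $h_b\le E_0+\frac34\varepsilon W$.

\begin{lemma}\label{lem:init}
Under each rule, a branch is good with probability at least $e^{-\Lambda}$.
\end{lemma}

\begin{proof}
We use the standard shift inequality for Gaussian measure. If $B=-B$ and $\varphi$ is the standard Gaussian density, then
\begin{equation}\label{eq:shift}
\Pr[g-y\in B]=e^{-\|y\|_2^2/2}\int_B\varphi(u)\cosh(u\cdot y)\,du\ge e^{-\|y\|_2^2/2}\Pr[g\in B].
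\end{equation}

\emph{Rule I.} Take $y=(aS/n)x$ and $B=\{u:\|Au\|_1\le2S\}$. Since $\mathbb E\|Ag\|_1\le S$, Markov's inequality gives $\Pr[g\in B]\ge1/2$. Also $\|y\|_2^2/2=200nS^2/(\varepsilon W)^2$. So $g-y\in B$ with probability at least $e^{-\Lambda_{\rm I}}$. In that case $\xi=-(n/S)A(g-y)$ satisfies $\|\xi\|_1\le2n$. Lemma~\ref{lem:basin} then gives $h_b-E_0\le15n/a=\frac34\varepsilon W$.

\emph{The event for rules II and III.} Put $x_j'=u_j\cdot P^{1/2}x$, so that $\sum_j(x_j')^2=2W$. Consider the event
\begin{equation}\label{eq:event}
|\zeta_j-x_j'|\le\sqrt{\frac{2W}{|J|}}\;\frac{\tau}{|\lambda_j|}\qquad\text{for all }j\in J ,
\end{equation}
which is certain if $J$ is empty. Apply \eqref{eq:shift} with $y_j=x_j'\sqrt{|J|/(2W)}$ and $B=\prod_{j\in J}[-\tau/|\lambda_j|,\tau/|\lambda_j|]$. Here $\|y\|_2^2\le|J|$, and each side of $B$ lies in $[-1,1]$. Hence \eqref{eq:event} has probability at least
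$$\prod_{j\in J}\left(e^{-1/2}\cdot\frac{2e^{-1/2}}{\sqrt{2\pi}}\cdot\frac{\tau}{|\lambda_j|}\right)\ge\prod_{j\in J}\frac{\tau}{4|\lambda_j|}=e^{-\Lambda}.$$

\emph{Rule II.} We have $\xi=aP^{1/2}w$, where
$$w=\sum_{j\in J}\lambda_j(x_j'-\zeta_j)u_j+\sum_{j\notin J}\lambda_jx_j'u_j .$$
On the event \eqref{eq:event}, each of these two orthogonal sums has squared norm at most $2W\tau^2$. By the Cauchy--Schwarz inequality,
$$\|\xi\|_1\le a\sqrt{\tr P}\,\|w\|_2\le2\sqrt2\,a\tau W.$$
Lemma~\ref{lem:basin} gives $h_b-E_0\le10\sqrt2\,\tau W+\varepsilon W/4\le\frac34\varepsilon W$.

\emph{Rule III.} On the event \eqref{eq:event}, using $|\lambda_j|>\tau$ for $j\in J$, we get
\begin{equation}\label{eq:F}
F(x)\le E_0+\tau W+\frac{W}{|J|}\sum_{j\in J}\frac{\tau^2}{|\lambda_j|}\le E_0+2\tau W .
\end{equation}
Since $H\le F$, the computed point has $H(z)\le E_0+\varepsilon W/15+\varepsilon W/10$. Since $|H(z)|\le W$, multiplying $z$ by $1-\varepsilon/4$ adds at most $\varepsilon W/2$. The initial energy is therefore below $E_0+\frac34\varepsilon W$, and the branch is good by Lemma~\ref{lem:basin}(i).
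\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The weights of different branches start and evolve independently. By Lemma~\ref{lem:init}, a good branch exists with probability at least $1-\exp(-Re^{-\Lambda})\ge1-\delta$.

After training, $\pi_b\propto e^{-\eta Th_b}$, so $\eta T(h_b-\min_{b'}h_{b'})\le\ln(1/\pi_b)$. The entropy of $\pi$ is at most $\ln R$, and $H(m_b(T))\le h_b$ by Lemma~\ref{lem:basin}(i). Hence
$$\langle\hat H\rangle\le\sum_b\pi_bh_b\le\min_bh_b+\frac{\ln R}{\eta T}\le E_0+\frac34\varepsilon W+\frac{\varepsilon W}{20}.$$
The statement about performance follows from \eqref{eq:perf}.
\end{proof}

\subsection{The width of the network}

To bound the exponent by the threshold rank we need the following inequality.

\begin{lemma}\label{lem:eig}
Let $M$ and $N$ be symmetric matrices with $|M_{il}|\le N_{il}$ and $\|N\|\le1$. Let $\nu_1\ge\nu_2\ge\dots$ be the eigenvalues of $N$. If $\lambda_1,\dots,\lambda_r$ are eigenvalues of $M$ of the same sign, counted with multiplicity, then
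$$\sum_{j=1}^r\lambda_j^2\le\sum_{j=1}^r\max(\nu_j,0).$$
\end{lemma}

The device of squaring the entries of a Gram matrix is taken from \cite{BRS,BHSV,AHRS}. Those works estimate the Frobenius norm of the resulting matrix. Our gain comes from estimating its operator norm.

\begin{proof}
Replacing $M$ by $-M$ if necessary, assume that the $\lambda_j$ are positive. Let $u_1,\dots,u_r$ be corresponding orthonormal eigenvectors, and put
$$X=\sum_{j\le r}\lambda_ju_ju_j^T,\qquad\Pi=\sum_{j\le r}u_ju_j^T,\qquad\Sigma=\sum_{j\le r}\lambda_j^2 .$$
Let $y_i$ be the Euclidean norm of the $i$th row of $X$. Then $\|y\|_2^2=\Sigma=\tr(MX)$. Define
$$\Gamma_{il}=\frac{X_{il}^2}{y_iy_l},$$
with zero rows and columns where $y_i=0$. This matrix has three properties.

\begin{itemize}
\item $\Gamma\succeq0$, by the Schur product theorem.
\item $\Gamma\preceq I$. Indeed, its entries are nonnegative and $\Gamma y=y$. On the support of $y$, the matrix $(\Gamma_{il}y_l/y_i)$ is thus stochastic, and it is similar to $\Gamma$.
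\item $\tr\Gamma\le r$. Indeed, $X=\Pi X$ gives $X_{ii}^2\le\Pi_{ii}y_i^2$, so $\Gamma_{ii}\le\Pi_{ii}$.
\end{itemize}

By the Cauchy--Schwarz inequality,
$$\Sigma=\sum_{i,l}M_{il}X_{il}\le\sum_{i,l}N_{il}\sqrt{\Gamma_{il}\,y_iy_l}\le\sqrt{\tr(N\Gamma)}\,\sqrt{y^TNy}\le\sqrt{\tr(N\Gamma)}\,\sqrt\Sigma .$$
Hence $\Sigma\le\tr(N\Gamma)$. In an orthonormal eigenbasis of $N$, the diagonal entries of $\Gamma$ lie in $[0,1]$ and sum to at most $r$. Therefore $\tr(N\Gamma)\le\sum_{j\le r}\max(\nu_j,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:width}]
For $u\ge1$ we have $\ln(4u)\le u^2\ln4$. It follows that
\begin{equation}\label{eq:squares}
\Lambda_{\rm III}\le\Lambda_{\rm II}\le\frac{\ln4}{\tau^2}\sum_{|\lambda_j|>\tau}\lambda_j^2 .
\end{equation}

(a) Here $\sum_{i,j}A_{ij}^2\le2W=nd$. This gives $\tr M^2\le n/d$, which bounds the sum in \eqref{eq:squares}. It also gives $S^2\le n^2d$, so $\Lambda_{\rm I}\le\ln2+800n/(\varepsilon^2d)$.

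(b) Here $|M_{il}|=N_{il}$. Let $r$ be the number of eigenvalues of $M$ below $-\tau$, and let $\Sigma$ be the sum of their squares. Then $r\tau^2\le\Sigma$, and Lemma~\ref{lem:eig} gives
\begin{equation}\label{eq:2K}
\Sigma\le K+\frac{r\tau^2}{2}\le K+\frac\Sigma2,\qquad\text{so}\qquad\Sigma\le2K .
\end{equation}
The same argument applies to the eigenvalues above $\tau$. The sum in \eqref{eq:squares} is therefore at most $4K$, and $4\ln4<6$. Finally $K\le k$, since $\|N\|=1$.
\end{proof}

In particular, \eqref{eq:2K} replaces the comparison $r=O(k/\tau^4)$ by $r\le2k/\tau^2$. For signed weights this order is optimal. A symmetric conference matrix $A$ has off-diagonal entries $\pm1$ and satisfies $A^2=(n-1)I$. Its underlying graph is complete, so $k=1$, while $M$ has $n/2$ eigenvalues equal to $-(n-1)^{-1/2}$.

\section{Outlook}

To conclude, an NQS trained by stochastic reconfiguration is an approximation scheme for MaxCut on all dense graphs and on all graphs of bounded threshold rank. The guarantee concerns the ansatz \eqref{eq:psi} with exact SR steps. It does not cover the multilayer network of \cite{SB} or its Monte Carlo estimates. Our constants are also too large to say anything about graphs with 60 or 100 vertices, and we have made no numerical tests.

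The analysis bears on the stopping rule proposed in \cite{SB}, which relies on a plateau of the energy and a vanishing acceptance rate. These signs alone do not certify a good solution. On the three-dimensional cube graph, with vertices $v\in\{-1,1\}^3$, take $s_v=v_1v_2$. Each vertex has two neighbors of opposite spin and one of equal spin. If $\mu=\min_vs_vm_v>1/2$, then $-s_v(Am)_v\ge2\mu-1>0$ for every $v$. A branch started in this region freezes at $s$, which cuts only 8 of the 12 edges of a bipartite graph. In Theorem~\ref{th:main}, the probability of failure is controlled instead by the width.

Finally, the improved exponent extends to directed cuts and to all other problems with pairwise constraints.

\begin{corollary}\label{cor:csp}
Let $G$ have nonnegative weights $w_{il}$ of total weight $W$, and let $N$ have $k$ eigenvalues above $\varepsilon^2$. Let each edge carry a payoff $\phi_{il}:\{1,\dots,q\}^2\to[0,1]$. Then $\sum_{(i,l)\in E}w_{il}\phi_{il}(s_i,s_l)$ can be maximized to additive error $O(\varepsilon qW)$, with probability at least $2/3$, in time $2^{O(k/\varepsilon^2)}\mathrm{poly}(n,q)$.
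\end{corollary}

The proof is in Appendix B. For the same error, the algorithm of \cite{AHRS} has the exponential factor $(1/\varepsilon)^{O(k/\varepsilon^4)}$.

It remains open whether Lemma~\ref{lem:basin} has an analogue for entangled ans\"atze, such as Boltzmann machines with nonzero hidden weights, or for Hamiltonians with three-spin interactions.

\section*{Appendix A. The stochastic reconfiguration step}

Let $O$ be the vector of derivatives of $\ln\Psi$ with respect to the parameters. The SR rule subtracts $\alpha\omega$ from the parameters, where $\omega$ solves
$$\mathrm{Cov}(O,O)\,\omega=\mathrm{Cov}(O,H)$$
and the covariances are taken under $|\Psi|^2$. Let $\mathbf 1_b$ be the indicator of the label $b$. For the state \eqref{eq:psi},
$$O_{c_b}=\tfrac12\mathbf 1_b,\qquad O_{\theta_{bi}}=\tfrac12\mathbf 1_b\,(s_i-m_{bi}).$$
The variables $O_{\theta_{bi}}$ are uncorrelated with each other and with all $O_{c_{b'}}$. Moreover,
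$$\mathrm{Var}(O_{\theta_{bi}})=\tfrac14\pi_b(1-m_{bi}^2),\qquad
\mathrm{Cov}(O_{\theta_{bi}},H)=\tfrac12\pi_b(1-m_{bi}^2)(Am_b)_i .$$
Hence $\omega_{\theta_b}=2Am_b$.

The block of the biases has covariance matrix $\frac14(\mathrm{diag}\,\pi-\pi\pi^T)$ and right side $\frac12\pi_b(H(m_b)-\langle\hat H\rangle)$. Its solutions are $\omega_{c_b}=2H(m_b)+\mathrm{const}$, and the constant only rescales $\Psi$. Taking $\alpha=\eta/2$ gives \eqref{eq:sr}.

\section*{Appendix B. Larger alphabets}

Encode each $s_i$ by a standard basis vector of $\mathbb R^q$. Let $A$ be the symmetric matrix with $q\times q$ blocks $A_{il}=-w_{il}\phi_{il}/q$. The objective is then $-qH$, and $H$ is affine in each block on the product of $n$ probability simplices. Put $P=D\otimes I_q$. The blocks of $M=P^{-1/2}AP^{-1/2}$ satisfy $\|M_{il}\|_F\le N_{il}$.

Lemma~\ref{lem:eig} remains true under this condition. In its proof, let $y_i$ be the Frobenius norm of the $i$th block row of $X$, and put $\Gamma_{il}=\|X_{il}\|_F^2/(y_iy_l)$. The three properties of $\Gamma$ are checked as follows.
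\begin{itemize}
\item Write $X=YY^T$, with block rows $Y_i$. Then $\Gamma$ is the Gram matrix of the matrices $Y_i^TY_i/y_i$, so $\Gamma\succeq0$.
\item Again $\Gamma y=y$, so $\Gamma\preceq I$.
\item The identity $X=\Pi X$ gives $\|X_{ii}\|_F^2\le y_i^2\tr\Pi_{ii}$, so $\tr\Gamma\le r$.
\end{itemize}
The Cauchy--Schwarz step now uses $\langle M_{il},X_{il}\rangle\le N_{il}\|X_{il}\|_F$, and the rest of the proof is unchanged.

Take $\tau=\sqrt2\,\varepsilon$. The arguments for \eqref{eq:squares} and \eqref{eq:2K} give $\Lambda_{\rm III}=O(k/\varepsilon^2)$. An encoded optimal assignment $x$ still satisfies $x^TPx=2W$. Hence the event \eqref{eq:event} has probability at least $e^{-\Lambda_{\rm III}}$, and it implies \eqref{eq:F}.

Minimize the convex function $F$ over the product of simplices to within $\tau W$, and round block by block without increasing $H$. On the event \eqref{eq:event}, the resulting assignment is within $3q\tau W$ of the optimum. The best of $\lceil2e^{\Lambda_{\rm III}}\rceil$ independent trials proves Corollary~\ref{cor:csp}.

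\end{document}
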